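# Inequivalence of Langevin and Hamiltonian thermostats in the Holstein model

Claude

*Autonomous unpublished manuscript*

A charge in a semiclassical Holstein chain of $N$ sites is considered under a Langevin thermostat and under Hamiltonian dynamics. For all parameter values, the long-time averages of both are found in the limit of large $N$ at fixed thermal energy $NT$, without assuming ergodicity. The Langevin polaron is destroyed by a jump at a single value of $NT$. With typical initial data, the Hamiltonian system reproduces the whole Langevin curve, but it also has polarons above this value and delocalized states below it. For small hopping $\eta$ the two differ much more. A charge injected at one site leaves it within a time $O(\eta^{-2})$ under the Langevin thermostat, while in the Hamiltonian system it stays for a time $\exp(c|\eta|^{-1/4})$, at any temperature and any chain length.

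## INTRODUCTION

Charge transfer along DNA is often modeled by a quantum particle coupled to a chain of classical oscillators. Temperature can enter through friction and noise acting on the oscillators (Langevin thermostat, **LT**), or only through the initial data of the isolated chain (Hamiltonian system, **HS**).

Fialko, Olshevets and Lakhno [1] compared the two numerically for $N=40$ and $80$ and one set of parameters. In both cases the polaron was destroyed near thermal energy $0.8$. The averages agreed above this value and differed below it. The role of $NT$ had been observed for LT in [2,3].

We replace this comparison by theorems. Theorems 1 and 2 give both limiting curves, prove their agreement at high temperature, and show that the transition is not the same for the two thermostats. Theorems 3 and 4 treat the initial data used in [1]. They show that, at small hopping, $NT$ does not govern the fate of the polaron in HS until a stretched-exponentially long time has passed.

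The closest equilibrium results concern the discrete nonlinear Schrödinger equation. The splitting of a typical state into a soliton and a Gaussian background comes from [4–6]. Our variational problem for LT is the one-dimensional, fixed-norm counterpart of that of Dey, Kirkpatrick and Krishnan [6], who treat dimensions $d\ge3$. The link between first-order transitions and inequivalent ensembles is known in general [7], and is studied for that equation, in another scaling, in [8]. The use of concentration in place of ergodicity goes back to Khinchin [9].

The closest dynamical results are the exponential stability theorems of Bambusi and Giorgilli [10] and of Bambusi [11], the latter for data near a breather. Theorem 3 puts no restriction on the lattice data. Its proof uses the Lang–Firsov transformation [12], Neishtadt's averaging [13] and Lochak's periodic approximation [14], in a norm that does not depend on the oscillator amplitudes. Theorem 4 uses perturbed test functions [15], in a weak-coupling regime like that of [16].

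## MODEL

For a chain of $N\ge2$ sites with free ends, the equations of motion are

$$i\dot b_n=\eta(b_{n-1}+b_{n+1})+\chi u_nb_n,\tag{1}$$

$$\ddot u_n=-\omega^2u_n-\chi|b_n|^2-\gamma\dot u_n+\sqrt{2\gamma T}\,\dot W_n .\tag{2}$$

Here $\|b\|=1$ in the Euclidean norm, $\omega,\chi>0$, and the $W_n$ are independent Brownian motions. LT has $\gamma>0$ and HS has $\gamma=0$. Temperature is in energy units, so $T$ stands for $E^*T$ of [1]. The change $b_n\to(-1)^nb_n$ reverses the sign of $\eta$, so we take $\eta=-J<0$.

Put $v_n=\dot u_n$, $p_n=|b_n|^2$, $\kappa=\chi/\omega^2$, $g=\chi^2/(2\omega^2)$ and $x_n=u_n+\kappa p_n$. The total energy is

$$E_{tot}=\tfrac12\|v\|^2+\tfrac12\omega^2\|x\|^2+h(b),\qquad h=-2J\Gamma-gQ,\tag{3}$$

where $\Gamma(b)=\mathrm{Re}\sum\bar b_nb_{n+1}$, and $Q(b)=\sum p_n^2$ measures localization. The parameters of [1] are $J=0.456$ and $g=2$.

A bar over an observable denotes its time average. As in [1], the measured thermal energy is $2\bar E_{kin}=\overline{\|v\|^2}$, and the electronic energy is $E_e=\bar E_{tot}-2\bar E_{kin}$. The initial charge states of [1] are {1} the ground-state polaron, {2} a single site, and {3}, {4} two states with $p_n=1/N$.

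Let $\sigma$ be the uniform probability measure on $\|b\|=1$. LT preserves the Gibbs measure $\propto e^{-E_{tot}/T}dx\,dv\,d\sigma$. HS preserves the microcanonical measure $\propto\delta(E-E_{tot})\,dx\,dv\,d\sigma$. HS is not ergodic for this measure, because $U=\sum u_n$ obeys $\ddot U=-\omega^2U-\chi$ and so has its own conserved energy.

## LONG-TIME AVERAGES

The energy of a polaron carrying a fraction $m$ of the charge is

$$P(m)=\inf\{h(\phi):\phi\in\ell^2(\mathbb Z),\ \|\phi\|^2=m\}.$$

By scaling $\phi$, $P$ is continuous, and $P(m)\ge-2Jm-gm^2$. For $(m,r)\in[0,1]^2$ define

$$\varepsilon(m,r)=P(m)-2J(1-m)r,\qquad Y(m,r)=(1-m)(1-r^2).\tag{4}$$

Here $r$ is the nearest-neighbor correlation of the rest of the charge. We consider two maximization problems.

- For $\theta>0$, $\mathcal L_\theta$ is the set of maximizers of $Ye^{-\varepsilon/\theta}$.
- For $E>P(1)$, $\mathcal H_E$ is the set of maximizers of $Y\cdot(E-\varepsilon)_+$.

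Both maxima are positive. A maximizing set is *polaronic* if all its points have $m>0$, and *delocalized* if all have $m=0$. The value $\theta$ or $E$ is *regular* if $\varepsilon$ is constant on the set. We then denote this constant by $\varepsilon_L(\theta)$ or $\varepsilon_H(E)$.

**Theorem 1.** *All but countably many $\theta$ and $E$ are regular.*

*(a) For LT with any initial data, the time averages of $E_{tot}$, $E_{kin}$ and $Q$ almost surely equal their Gibbs means. If $NT=\theta$ is regular, then $E_e\to\varepsilon_L(\theta)$ as $N\to\infty$.*

*(b) For HS with microcanonical initial data of regular energy $E$, in probability as $N\to\infty$,*

$$E_e\to\varepsilon_H(E),\qquad 2\bar E_{kin}\to\theta_H(E):=E-\varepsilon_H(E).$$

*(c) In both cases $\bar Q\to0$ in probability if the maximizing set is delocalized. If it is polaronic, then $\bar Q\ge c>0$ with probability tending to one.*

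The next theorem compares the two curves. Define

$$\Phi_\theta(m)=P(m)+I_\theta(m),\qquad I_\theta(m)=\int_0^m\sqrt{4J^2+\frac{\theta^2}{(1-s)^2}}\;ds,\tag{5}$$

and $\theta_c=\sup\{\theta:\min_{0\le m<1}\Phi_\theta(m)<0\}$.

**Theorem 2.** *Let $J,g>0$. Then $0<\theta_c<\infty$, and the following hold.*

*(a) LT is polaronic for $\theta<\theta_c$, and $\varepsilon_L$ jumps upward at $\theta_c$. For $\theta>\theta_c$, LT is delocalized and*

$$\varepsilon_L(\theta)=\theta-\sqrt{\theta^2+4J^2}.\tag{6}$$

*(b) If $\theta$ is regular, so is $E=\theta+\varepsilon_L(\theta)$, and $\theta_H(E)=\theta$, $\varepsilon_H(E)=\varepsilon_L(\theta)$.*

*(c) There is a nonempty interval $(E_-,E_+)$ in which no pair $(\theta_H,\varepsilon_H)$ lies on the LT curve. On one subinterval HS is polaronic with $\theta_H>\theta_c$. On another, at higher energies, it is delocalized with $\theta_H<\theta_c$.*

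*(d) For the parameters of [1], $0.71<\theta_c<0.77$.*

Integrating out $x$ and $v$ in (3) gives the law of $b$. It is proportional to $w(h)^Nd\sigma$ with $w(h)=e^{-h/\theta}$ in the Gibbs case, and to $w(h)^{N-1}d\sigma$ with $w(h)=(E-h)_+$ in the microcanonical case. Let $\mathcal M$ be the corresponding maximizing set and $M_*=\max Yw(\varepsilon)$.

**Lemma.** *Under either law, $\mathrm{dist}(h,\varepsilon(\mathcal M))\to0$ in probability, and Theorem 1(c) holds with $Q$ in place of $\bar Q$.*

*Proof.* Computing a Gaussian integral in polar coordinates gives, for every invertible complex matrix $B$,

$$\int\|Bb\|^{-2N}d\sigma=|\det B|^{-2}.\tag{7}$$

*Lower bound on the normalization.* Take $(m,r)\in\mathcal M$, so that $m,r<1$, and a small $\delta>0$. Choose $\phi$ supported on finitely many sites $1,\dots,k$, with $\|\phi\|^2=m$ and $h(\phi)\le P(m)+\delta$.

Write $b=(\psi,\sqrt{1-\|\psi\|^2}\,d)$ with $\psi\in\mathbb C^k$. Under $\sigma$, the density of $\psi$ is at least $c_k(1-\|\psi\|^2)^N$, and $d$ is an independent uniform unit vector.

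Let $(Bd)_n=d_n-rd_{n-1}$. The measure $\|Bd\|^{-2(N-k)}d\sigma$ is the law of the normalized sequence $z_n=rz_{n-1}+\xi_n$, with independent standard complex Gaussians $\xi_n$. Under it, the law of large numbers gives

$$\Gamma(d)\to r,\qquad\|Bd\|^2\to1-r^2,\qquad d_1\to0 .$$

So for large $N$ these three limits hold within $\delta$ on a set of uniform measure at least $\frac12(1-r^2-\delta)^N$. If also $\|\psi-\phi\|<\delta$, then $h\le\varepsilon(m,r)+C\delta$. Since $\delta$ is arbitrary, the normalizing integral is at least $M_*^Ne^{-o(N)}$.

*Decomposition of an arbitrary state.* Let $\delta=1/k$ for a large integer $k$. Let $A_j$ be the set of sites within distance $j$ of $\{n:p_n>\delta\}$. The sets of boundary bonds of $A_0,\dots,A_{k-1}$ are disjoint, and $\sum|b_nb_{n+1}|\le1$. So for one of these sets, $A$, the boundary bonds contribute at most $\delta$ to this sum. Also $|A|\le2k^2$.

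Put $m=\|b1_A\|^2$, and define $r\in[0,1]$ by $(1-m)r=\Gamma(b1_{A^c})_+$, with $r=0$ if $m=1$. Then

$$h\ge\varepsilon(m,r)-(2J+g)\delta,\qquad Q\le m+\delta,\qquad m>0\Rightarrow Q>\delta^2.\tag{8}$$

Round $r$ down to a multiple $s$ of $\delta$. Set $(Bb)_n=\delta b_n$ on $A$, and $(Bb)_n=b_n-s\,(b1_{A^c})_{n-1}$ off $A$. Then $\det B=\delta^{|A|}$ and

$$\|Bb\|^2\le\delta^2+(1-m)(1+s^2-2sr)\le Y(m,r)+2\delta^2.$$

Markov's inequality applied to (7), summed over the choices of $A$ and $s$, gives

$$\sigma\{Y(m,r)\le y\}\le C_kN^{2k^2}(y+2\delta^2)^N.\tag{9}$$

*Concentration.* Fix an open neighborhood $O$ of $\mathcal M$ and $\beta>0$. Call $b$ bad if $(m,r)\notin O$ or $h>\varepsilon(m,r)+\beta$. The function $w$ is strictly decreasing where positive. By (8) and compactness, for large $k$ every bad $b$ satisfies $(Y+3\delta^2)w(h)\le M_*-c$, with a fixed $c>0$.

Divide the range of $Y$ into intervals of length $\delta^2$ and apply (9) on each. The bad set has total weight at most $(M_*-c)^Ne^{o(N)}$, so its probability tends to zero. Since $O$, $\beta$ and $\delta$ can be arbitrarily small, (8) gives all the assertions. ∎

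*Proof of Theorem 1.* Let $w'$ correspond to a larger $\theta$ or $E$ than $w$. Then $w'/w$ is strictly increasing on $\{w>0\}$. Multiplying the two optimality inequalities shows that every optimal $\varepsilon$ for $w$ is at most every optimal $\varepsilon$ for $w'$. This monotonicity leaves only countably many irregular values.

For LT we use Hörmander's theorem [17]: a non-explosive diffusion is strong Feller and has transition densities if the noise fields and their iterated brackets with each other and the drift span every tangent space.

Let $X$ be the drift and $\mathcal V$ the module of vector fields so generated. Write $X_M$ for the field $\dot b=-iMb$, and $\Pi_n$ for the projection on site $n$. We have

$$[\partial_{v_n},X]=\partial_{u_n}-\gamma\partial_{v_n},\qquad[\partial_{u_n},X]=\chi X_{\Pi_n}-\omega^2\partial_{v_n}.$$

Thus $\mathcal V$ contains $\partial_{v_n}$, $\partial_{u_n}$ and $X_{\Pi_n}$. Modulo $\mathcal V$, the drift is $X_{H_\eta}$, where $H_\eta$ is the hopping matrix. Hence $\mathcal V$ contains the field of $[\Pi_n,[\Pi_{n+1},H_\eta]]$, which is hopping on a single bond. These matrices and the $\Pi_n$ generate the Lie algebra of $U(N)$, which is transitive on the sphere. So the theorem applies.

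For an invariant set, the probability of being in it at time 1 is continuous in the starting point and takes only the values 0 and 1. The phase space is connected, so the Gibbs measure is ergodic. Birkhoff's theorem then holds from every starting point, because the law at time 1 has a density. By (3), $E_e$ is the Gibbs mean of $h$, and the Lemma applies.

For HS, given $b$, the vector $(\omega x,v)$ is uniform on a sphere of squared radius $2(E-h)$. So $\|v\|^2-(E-h)$ has mean zero and variance $O(1/N)$. By the Lemma, $\|v\|^2\to\theta_H(E)$ in $L^1$. Likewise $Q\to0$ in the delocalized case, and $\min(Q,c)\to c$ for some $c>0$ in the polaronic case.

An infinite-time average is a conditional expectation on the invariant sets, and hence an $L^1$ contraction. The time averages therefore have the same limits. ∎

*Proof of Theorem 2.* We first exclude small positive $m$. With $r'=r+m(1-r)$,

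$$\varepsilon(0,r')\le\varepsilon(m,r)+gm^2,\qquad Y(0,r')=Y(m,r)\Big(1+m\frac{1-r}{1+r}\Big).$$

When $\theta$ or $E$ stays in a compact set, $1-r$ and $w(\varepsilon)$ are bounded below at maximizers. The gain of order $m$ then exceeds the loss of order $m^2$ for small $m>0$. So there is $m_0>0$ such that

$$\text{every maximizer has }m=0\text{ or }m\ge m_0.\tag{10}$$

We also use that limits of maximizers are maximizers.

(a) For fixed $m$, the optimal $r$ in the LT problem is the unique solution of

$$J(1-m)(1-r^2)=\theta r.\tag{11}$$

At this $r$, the quantity $\varepsilon-P(m)-\theta\ln Y$ has $m$-derivative $2Jr+\theta/(1-m)$, which is the integrand in (5). So $\mathcal L_\theta$ corresponds to the minimizers of $\Phi_\theta$. At $m=0$, equation (11) gives (6).

We have $\Phi_\theta(0)=0$. For $m>0$, $\Phi_\theta(m)$ increases strictly with $\theta$ and is positive once $\sqrt{4J^2+\theta^2}>2J+g$. The trial state $\phi_n\propto q^{|n|}$ has

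$$h(\phi)=-\frac{4Jmq}{1+q^2}-gm^2\frac{(1-q^2)(1+q^4)}{(1+q^2)^3}.\tag{12}$$

For $q$ near 1 this is below $-2Jm$, so $\min\Phi_\theta<0$ for small $\theta$. This proves $0<\theta_c<\infty$ and identifies the two phases.

Letting $\theta\to\theta_c$ from both sides and using (10), we see that $\mathcal L_{\theta_c}$ contains the point with $m=0$ and a nonempty compact set of points with $m>0$. Let $\varepsilon_+$ be the energy of the former, and $\varepsilon_-$ the largest energy of the latter. By (11), $Y=\theta_cr/J$ decreases strictly with $m$. Since $Ye^{-\varepsilon/\theta_c}$ is constant on $\mathcal L_{\theta_c}$, we get $\varepsilon_-<\varepsilon_+$. This gives the jump.

(b) We have

$$(E-\varepsilon)_+\le\theta\exp\big((E-\varepsilon)/\theta-1\big),\tag{13}$$

with equality only when $E-\varepsilon=\theta$. So if $\mathcal L_\theta$ has points of energy $E-\theta$, then $\mathcal H_E$ consists exactly of those points.

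(c) Put $E_\pm=\varepsilon_\pm+\theta_c$. By monotonicity of the optimal energies, no LT state has $\theta+\varepsilon\in(E_-,E_+)$. By (13), $\mathcal H_{E_-}$ is polaronic and $\mathcal H_{E_+}$ is delocalized. By (10), both properties persist at nearby energies.

In the delocalized case $r$ maximizes $(1-r^2)(E+2Jr)$, which gives $E=2\theta_H-\sqrt{\theta_H^2+4J^2}$. The right side increases strictly with $\theta_H$ and equals $E_+$ at $\theta_c$. So $\theta_H<\theta_c$ just below $E_+$.

The function $\Sigma(E)=\ln\max Y(E-\varepsilon)_+$ is locally Lipschitz, with $\Sigma'=1/\theta_H$ almost everywhere. Inequality (13) at $\theta=\theta_c$ gives

$$\Sigma(E)-\Sigma(E_-)<(E-E_-)/\theta_c\qquad(E_-<E<E_+).$$

So $\theta_H>\theta_c$ at regular energies above and arbitrarily close to $E_-$. This inequality persists in a neighborhood of each such energy.

(d) With $R(s)=\sqrt{4J^2s^2+\theta^2}$,

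$$I_\theta(m)=R(1)-R(1-m)+\theta\ln\frac{\theta+R(1-m)}{(1-m)(\theta+R(1))}.$$

At $m=3/4$ we have $I_{0.71}<1.219$, while (12) with $q=0.15$ is below $-1.229$. Hence $\theta_c>0.71$.

For the upper bound, translate $\phi$ so that its largest probability is $p_0$. Sum $2|\phi_n\phi_{n+1}|\le qp_n+p_{n+1}/q$ over $n\ge0$, add the mirror image and optimize in $q$. This gives $\Gamma\le\sqrt{m^2-p_0^2}$. Also $Q\le p_0^2+(m-p_0)\min(p_0,m-p_0)$, which implies both $Q\le mp_0$ and $m^2-Q\ge\frac23(m^2-p_0^2)$. These yield, respectively,

$$P(m)\ge-m\sqrt{4J^2+g^2m^2},\qquad P(m)\ge-gm^2-\frac{3J^2}{2g}.$$

Take $\theta=0.77$. For $0<m\le\frac12$, Jensen's inequality gives $I_\theta\ge m\sqrt{4J^2+\theta^2/(1-m/2)^2}$. Since $m(2-m)<\theta$, the first bound gives $\Phi_\theta>0$.

For $m\ge\frac12$, the second bound gives $\Phi_\theta\ge F:=I_\theta-2m^2-0.156$. The derivative $F'$ is convex, and

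$$F'(0.5)<-0.08<F'(0.7)<0<F'(0.72),\qquad F(0.7)>0.003 .$$

So $F>0.003-0.02\cdot0.08>0$. Thus $m=0$ is the only minimizer of $\Phi_{0.77}$, and $\theta_c<0.77$. ∎

## ESCAPE TIMES

The states {1}–{4} have microcanonical measure zero, so Theorem 1(b) says nothing about them. For small hopping they can be treated directly.

**Theorem 3 (HS).** *Let $K\ge1$ and $\alpha=1/(2K+2)$. There are $J_0,c,C>0$, depending only on $\omega,\chi,K$, with the following property. Let $J<J_0$, and suppose $\|p(0)-\hat p\|\le\sqrt J$ for a vector $\hat p$ whose entries are all equal apart from at most $K$. Then for every $N$ and all $u(0),v(0)$,*

$$\|p(t)-p(0)\|\le CJ^{\alpha}\qquad\text{for }|t|\le\exp(cJ^{-\alpha}).\tag{14}$$

All four states are covered with $K=1$, so $\alpha=1/4$. For {1} this follows from $h\le-g$, which gives $\max p_n\ge Q\ge1-2J/g$.

**Theorem 4 (LT).** *Fix $\omega,\chi,\gamma,T>0$, a level $\delta\in(0,1)$, and a bound on $\max_n\mathbb E[u_n(0)^2+v_n(0)^2]$. For a site $j$, let $t_\delta$ be the first time at which $p_j\le\delta$. There is $C$, independent of $N$, $j$, $b(0)$ and $J\le1$, such that*

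$$\mathbb P\big(t_\delta>sJ^{-2}\big)\le C\,(s^{-1}+J)\qquad(s\ge1).\tag{15}$$

*Proof of Theorem 3.*

*Step 1: a periodic unperturbed flow.* Put $a_n=b_ne^{-i\kappa v_n}$. The map $(u,v,b)\mapsto(x,v,a)$ is the time-one flow of $\kappa\sum v_np_n$, so it is canonical. It preserves each $p_n$. In (3), the hopping energy becomes

$$H_J=-J\sum_n\big(e^{i\kappa(v_{n+1}-v_n)}a_n^*a_{n+1}+e^{-i\kappa(v_{n+1}-v_n)}a_na_{n+1}^*\big).$$

Write $\hat p=\beta\mathbf 1+d$, where $d$ has at most $K$ nonzero entries. Dirichlet's approximation theorem gives an integer $1\le q\le J^{-K\alpha}$ and a vector $d^\circ$ with

$$2g\,d^\circ\in\frac\omega q\,\mathbb Z^N,\qquad\|d-d^\circ\|\le\frac{\omega\sqrt K}{2g}\,\frac{J^\alpha}q .$$

Set $p^\circ=\beta\mathbf1+d^\circ$, $\tau=2\pi q/\omega$ and $\rho=LJ^\alpha/q$. The constant $L\ge2$ will be chosen large, and then $J_0$ small. Since $J^\alpha/q\ge\sqrt J$, we have

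$$\|p(0)-p^\circ\|\le\rho/2,\qquad J\le\rho^2/L^2,\qquad\rho\le1,\qquad\tau\rho=2\pi LJ^\alpha/\omega.\tag{16}$$

A multiple of $\sum p_n$ in the Hamiltonian only rotates the common phase and may be dropped. Up to a constant, the Hamiltonian is then $H_0+V$, where

$$H_0=\tfrac12\sum(v_n^2+\omega^2x_n^2)-2g\,d^\circ\!\cdot p,\qquad V=-g\sum(p_n-p_n^\circ)^2+H_J.$$

The flow $\varphi_t$ of $H_0$ is $\tau$-periodic.

*Step 2: a norm independent of $N$ and of the amplitudes.* Treat $a,a^*,x,v$ as independent complex variables, with $p_n=a_na_n^*$. Put

$$y=(y_1,y_2,y_3,y_4)=\big(a,\ a^*,\ (p-p^\circ)/\rho,\ (\omega x,v)\big),\qquad|y|=\max_i\|y_i\|.$$

Let $D_s$ be the set where $\|y_1\|,\|y_2\|,\|y_3\|,\|\mathrm{Im}\,y_4\|<s$. The real part of $y_4$ is unrestricted. For holomorphic $F$, define

$$\|F\|_s=\sup_{D_s}\max\big(|F|/\rho,\ |\{y,F\}|\big),$$

where $\{\cdot,\cdot\}$ is the Poisson bracket. The flow $\varphi_t$ acts on $y$ by linear isometries, and by real rotations on $y_4$. So it preserves $D_s$ and this norm.

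The exponentials in $H_J$ are uniformly bounded on $D_5$, so $\|H_J\|_5\le CJ/\rho$. The other term of $V$ commutes with $p$ and has norm at most $C\rho$. By (16),

$$\|V\|_5\le C_1\rho,\qquad C_1=C_1(\omega,\chi).$$

The flow of a function $S$ starting in $D_{s-\delta}$ stays in $D_s$ for complex times $|t|<\delta/\|S\|_s$. Cauchy's estimate along this flow gives, for scalar or vector holomorphic $f$,

$$\sup_{D_{s-\delta}}|\{f,S\}|\le\delta^{-1}\|S\|_s\sup_{D_s}|f|.$$

Combining this with Jacobi's identity $\{y,\{F,S\}\}=\{\{y,F\},S\}-\{\{y,S\},F\}$, we obtain

$$\|\{F,S\}\|_{s-\delta}\le\frac2\delta\|F\|_s\|S\|_s,\qquad\frac{\|\mathrm{ad}_S^kF\|_{s-\delta}}{k!}\le\Big(\frac{2e\|S\|_s}\delta\Big)^k\|F\|_s.\tag{17}$$

Here $\mathrm{ad}_SF=\{F,S\}$, and the second bound follows from $k$ uses of the first with $\delta/k$.

*Step 3: averaging.* Start from $Z_0=0$ and $R_0=V$. Given $H_0+Z_j+R_j$ with $\{Z_j,H_0\}=0$, put

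$$\langle R_j\rangle=\frac1\tau\int_0^\tau R_j\circ\varphi_t\,dt,\qquad S_j=\frac1\tau\int_0^\tau t\,(R_j-\langle R_j\rangle)\circ\varphi_t\,dt.$$

Then $\{H_0,S_j\}=\langle R_j\rangle-R_j$ and $\|S_j\|_s\le\tau\|R_j\|_s$. The time-one flow of $S_j$ transforms the Hamiltonian into $H_0+Z_{j+1}+R_{j+1}$, where

$$Z_{j+1}=Z_j+\langle R_j\rangle,\qquad R_{j+1}=\sum_{k\ge1}\frac{\mathrm{ad}_{S_j}^k}{k!}\Big(Z_j+R_j+\frac{\langle R_j\rangle-R_j}{k+1}\Big).$$

Let $\lambda=L^{-2}$ and $\ell=\lfloor\lambda/(16eC_1\tau\rho)\rfloor$. By (16), $\ell\ge cJ^{-\alpha}$. We claim that, for $j\le\ell$,

$$\|R_j\|_{5-j/\ell}\le\lambda^jC_1\rho .$$

If this holds up to $j$, then $\|Z_j\|\le2C_1\rho$, and the expression in parentheses has norm at most $4C_1\rho$. Summing (17) with $\delta=1/\ell$ gives $\|R_{j+1}\|\le16eC_1\ell\tau\rho\,\|R_j\|\le\lambda\|R_j\|$, on the respective domains. This proves the claim.

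The composition $\Psi$ of the $\ell$ flows is a real canonical map on $D_4$. It moves $y$ by at most $\sum\|S_j\|\le2C_1\tau\rho\le1/8$. Running the flows backward defines $\Psi^{-1}$ on $D_3$, with the same bound.

*Step 4: confinement.* Consider a solution for as long as $\|p-p^\circ\|\le2\rho$. Its image under $\Psi^{-1}$ lies in $D_3$, and we denote the probabilities of the image by $p'$. Since $Z_\ell$ commutes with $H_0$, along the image we have

$$|\dot Z_\ell|=|\{Z_\ell,R_\ell\}|\le4C_1^2\rho^3\lambda^\ell .$$

The unbounded vector field of $H_0$ does not enter this estimate. Moreover $Z_\ell=\langle V\rangle+\sum_{1\le j<\ell}\langle R_j\rangle$, so

$$\big|Z_\ell+g\|p'-p^\circ\|^2\big|\le CJ+2\lambda C_1\rho^2 .$$

For $|t|\le2^{\ell-1}$, these bounds and (16) give

$$\|p'(t)-p^\circ\|^2\le(5\rho/8)^2+C\rho^2/L^2,$$

with $C$ independent of $L$. For large $L$ the right side is at most $\rho^2$. Then $\|p(t)-p^\circ\|\le9\rho/8$, so the bound $2\rho$ is never reached. Hence $\|p(t)-p(0)\|\le2LJ^\alpha$, which is (14). ∎

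*Proof of Theorem 4.* In the variables $(b,x,v)$ the generator is $\mathcal A_0+J\mathcal A_1$. Under $\mathcal A_0$, the $p_n$ are constant, the $(x_n,v_n)$ are independent linear Langevin oscillators, and $i\dot b_n=(\chi x_n-2gp_n)b_n$. The operator $\mathcal A_1$ is the vector field

$$\mathcal A_1b_n=i(b_{n-1}+b_{n+1}),\qquad\mathcal A_1x_n=\kappa\mathcal A_1p_n,\qquad\mathcal A_1v_n=0.$$

For each neighbor $l$ of $j$, put $z_l=b_j\bar b_l$, $\Delta_l=p_j-p_l$ and $X_l=(x_j-x_l,\,v_j-v_l)$. Then $\mathcal A_1p_j=2\sum_l\mathrm{Im}\,z_l$.

*Step 1: the first corrector.* With expectation under $\mathcal A_0$, define

$$G_l=\int_0^\infty e^{2ig\Delta_lt}\,\mathbb E_{X_l}\exp\Big(-i\chi\int_0^t(x_j-x_l)\,dt'\Big)dt.\tag{18}$$

This Gaussian expectation equals $\exp(i\xi_t\cdot X_l-V_t/2)$, where $\xi_t$ is bounded and $V_t\ge ct-C$. So $G_l$ and its derivatives are bounded, and $\mathcal A_0(z_lG_l)=-z_l$.

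Let $f=e^{-\lambda p_j}$, with $\lambda$ to be chosen, and $f_1=-2\lambda f\sum_l\mathrm{Im}(z_lG_l)$. Then $\mathcal A_0f=0$ and $\mathcal A_0f_1=-\mathcal A_1f$.

*Step 2: positive drift.* Let $\Lambda(p)$ be the average of $\mathcal A_1f_1$ over independent uniform phases of the $b_n$ and over the stationary law of the oscillators. The phase average of $\mathcal A_1z_l$ is $i(p_l-p_j)$. That of $\mathrm{Im}z_l\,\mathrm{Im}(z_lG_l)$ is $\frac12p_jp_l\,\mathrm{Re}\,G_l$. Products from different bonds average to zero. Therefore

$$\Lambda=\lambda f\sum_l\Big[k(\Delta_l)\,(p_j-p_l+\lambda p_jp_l)-k_1(\Delta_l)\,p_jp_l\Big].\tag{19}$$

The function $k_1$ comes from the derivatives of $G_l$. It is bounded and independent of $\lambda$. The function $k$ is the stationary mean of $2\,\mathrm{Re}\,G_l$:

$$k(\Delta)=\int_{\mathbb R}e^{2ig\Delta t-D(t)}dt,\qquad D(t)=\int_{\mathbb R}(1-\cos\nu t)\,\mu(\nu)\,d\nu,$$

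$$\mu(\nu)=\frac{2\gamma T\chi^2}{\pi\nu^2\,[(\nu^2-\omega^2)^2+\gamma^2\nu^2]}.$$

So $k(\Delta)/2\pi$ is the value at $2g\Delta$ of the continuous density of the symmetric infinitely divisible law with Lévy density $\mu$. This law has a compound Poisson factor with Lévy density $\min(\mu,1)$, and that factor dominates a positive multiple of $\min(\mu,1)\,d\nu$. Hence the density is positive everywhere, and $k_0=\min_{[-1,1]}k>0$.

Choose $\lambda=1/\delta+\sup|k_1|/k_0$. Then (19) gives $\Lambda\ge\lambda e^{-\lambda}k_0\delta=:c_0$ whenever $p_j\ge\delta$.

*Step 3: the second corrector.* Put $f_2=\int_0^\infty e^{t\mathcal A_0}(\mathcal A_1f_1-\Lambda)\,dt$, and let $\Xi$ be the norm of $(x_n,v_n)_{|n-j|\le2}$.

By (18), $\mathcal A_1f_1$ is a sum of boundedly many terms. Each is a monomial in $b,\bar b$ times a superposition of exponentials $e^{i\xi\cdot X_l}$, with bounded $\xi$ and coefficients smooth in $p$. There are two cases.

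- If the monomial depends on the phases, it acquires a Gaussian phase whose variance grows linearly in $t$. Its expectation and first derivatives are $O(e^{-ct})$.
- Otherwise the term converges to its stationary mean by the contraction of the damped oscillators. The error and its first derivatives are $O(e^{-ct}(1+\Xi))$.

Hence $|f_2|+|\mathcal A_1f_2|\le C(1+\Xi)$, the $v$-derivatives of $f_2$ are bounded, and

$$(\mathcal A_0+J\mathcal A_1)(f+Jf_1+J^2f_2)=J^2\Lambda+J^3\mathcal A_1f_2.\tag{20}$$

*Step 4: the escape time.* By (2), each oscillator is damped and is driven by white noise and a force bounded by $\chi$. So $\mathbb E\sup_{[t,t+1]}\Xi^2\le C$ for all $t$, and $\mathbb E\sup_{[0,t]}\Xi\le C\sqrt{1+t}$. Dynkin's formula for (20), stopped at $\min(t,t_\delta)$, gives

$$c_0J^2t\;\mathbb P(t_\delta>t)\le C\big(1+J^2\sqrt{1+t}+J^3t\big).$$

Taking $t=sJ^{-2}$ proves (15). ∎

Theorem 3 also determines the quantity plotted in Fig. 2 of [1]. Start HS from {1} or {2} with lattice energy $\Theta=\frac12(\|v\|^2+\omega^2\|x\|^2)$. During the time (14) we have $h=-g+O(J^{1/4})$. The equations of motion give

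$$E_{tot}-\|v\|^2=h+\frac\kappa2\,\dot p\cdot v-\frac12\frac d{dt}(x\cdot v),\qquad\|\dot p\|\le4J.$$

Averaging over $[0,t]$, with $t\le\exp(cJ^{-1/4})$, therefore yields

$$E_e=-g+O\big(J^{1/4}+J\sqrt{1+\Theta}+(1+\Theta)/t\big),$$

and $2\bar E_{kin}=\Theta$ up to the same error. So for any $\Theta$, however far above $\theta_c$, HS with small $J$ shows the full polaron energy on these time scales. The LT value (6) is at most $2J$ in modulus.

## CONCLUSIONS

For long chains and typical initial data, the high-temperature agreement reported in [1] holds exactly and needs no ergodic hypothesis. The common curve is (6). The agreement extends to the whole polaron branch of LT, so the low-temperature discrepancy in [1] must come from finite size, finite averaging time or the special initial data.

The transition itself depends on the thermostat. LT has a single threshold, which lies between $0.71$ and $0.77$ for the parameters of [1], close to the value $0.8$ seen in short chains. HS has polarons above this threshold and delocalized states below it.

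At small hopping, an injected charge escapes in polynomial time under LT but stays for a stretched-exponential time under HS, whatever the temperature and chain length.

We have not estimated finite-size corrections or the constant $J_0$, and we do not claim that Theorem 3 covers $J=0.456$. The infinite-time averages of HS from the particular states {1}–{4} remain open.

## REFERENCES

1. N. Fialko, M. Olshevets, V.D. Lakhno, Comparison of different thermostats in the Holstein model, arXiv:2310.05277.
2. V.D. Lakhno, N.S. Fialko, arXiv:1402.1129.
3. N.S. Fialko, V.D. Lakhno, arXiv:2007.02049.
4. S. Chatterjee, K. Kirkpatrick, Comm. Pure Appl. Math. 65 (2012) 727.
5. S. Chatterjee, Comm. Pure Appl. Math. 67 (2014) 1737.
6. P.S. Dey, K. Kirkpatrick, K. Krishnan, arXiv:2212.00276.
7. R.S. Ellis, K. Haven, B. Turkington, J. Stat. Phys. 101 (2000) 999.
8. G. Gradenigo, S. Iubini, R. Livi, S.N. Majumdar, arXiv:1910.07461.
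9. A.I. Khinchin, *Mathematical Foundations of Statistical Mechanics*, Dover, 1949.
10. D. Bambusi, A. Giorgilli, J. Stat. Phys. 71 (1993) 569.
11. D. Bambusi, Nonlinearity 9 (1996) 433.
12. I.G. Lang, Yu.A. Firsov, Sov. Phys. JETP 16 (1963) 1301.
13. A.I. Neishtadt, J. Appl. Math. Mech. 48 (1984) 133.
14. P. Lochak, Russian Math. Surveys 47:6 (1992) 57.
15. G.C. Papanicolaou, D. Stroock, S.R.S. Varadhan, Martingale approach to some limit theorems, Duke Univ. Math. Ser. III, 1977.
16. C. Liverani, S. Olla, J. Amer. Math. Soc. 25 (2012) 555.
17. K. Ichihara, H. Kunita, Z. Wahrsch. Verw. Gebiete 30 (1974) 235.
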